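\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newcounter{compte}
\theoremstyle{definition}
\newtheorem{definition}[compte]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[compte]{Proposition}
\newtheorem{lemma}[compte]{Lemma}
\newtheorem{corollary}[compte]{Corollary}
\newtheorem{theorem}[compte]{Theorem}

\title[Hilbert's fourth problem over $\C$, $\h$ and $\Oc$]{Hilbert's fourth problem on complex, quaternionic and octonionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Finsler metrics on $\C P^n$, $\h P^n$ and the Cayley plane for which the projective lines are totally geodesic, and all Finsler metrics on spheres whose geodesics are circles. Up to an exact 1-form, each of them comes from a unique smooth signed measure on the space of hyperplanes. The corresponding result for $\R P^n$ is the solution of Hilbert's fourth problem by Busemann and Pogorelov.
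\end{abstract}
\maketitle

\section{Introduction}
Berck \cite{Be} proved that totally geodesic submanifolds of a Finsler manifold are minimal for the Holmes--Thompson volume. He applied this to two classes of metrics with many such submanifolds. The first is that of Hilbert's fourth problem: the metrics on $\R P^n$, or on an affine part of it, whose geodesics are the lines. Busemann \cite{Bu} constructed them from measures on the space of hyperplanes, and Pogorelov \cite{Po} and Szab\'o \cite{Sz} showed that signed measures give all the smooth reversible ones. The second class is due to \'Alvarez Paiva and Dur\'an \cite{AD}, who pushed Busemann's metrics down the Hopf fibrations. They obtained metrics on $\C P^n$ and $\h P^n$ for which the projective lines are totally geodesic and the geodesics are circles.

It is natural to ask for all the metrics with totally geodesic lines. Over the reals this is a linear problem, since the geodesics are prescribed. Over the other division algebras the geodesics are among the unknowns, and the problem is nonlinear. Moreover, the Cayley plane is not the base of a Hopf fibration, so the construction of \cite{AD} does not apply to it. The earlier work on Finsler metrics with circular geodesics that we know of, apart from \cite{AD}, concerns surfaces. Tabachnikov \cite{Ta} and Crampin and Mestdag \cite{CM} study prescribed families of circles. \'Alvarez Paiva and Berck \cite{AB} treat reversible metrics on $S^2$, and remark that the construction of \cite{AD} does not give them all.

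The answer is the following formula. Let $P=\K P^n$, where $\K=\C,\h$ or $\Oc$ has real dimension $k$. The complement of a hyperplane $\eta$ is a Euclidean space, in which any other hyperplane $\xi$ is an affine subspace of codimension $k$. Let $\vartheta^\eta_\xi(v)$ be the angular speed around $\xi$ of a point moving with velocity $v$. For a smooth signed measure $m$ on the space of hyperplanes, put
\begin{equation}\label{main}
F_m(v)=\min_\eta\int\vartheta^\eta_\xi(v)\,dm(\xi).
\end{equation}
The integral depends on $\eta$ only through the circle tangent to $v$ that becomes a straight line when $\eta$ is sent to infinity. We call a measure of positive mass \emph{admissible} if the minimum is always attained, nondegenerately, at a single circle, and $F_m$ is a Finsler metric. Like Pogorelov's convexity condition, this is an open condition, and it holds for every measure with positive density. Over the reals the angle jumps by $\pi$ on crossing $\xi$, and \eqref{main} reduces to Busemann's formula.

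\medskip
\noindent{\bf Theorem.} {\it The projective lines are totally geodesic for a Finsler metric $F$ on $\C P^n$, $\h P^n$ $(n\ge2)$ or $\Oc P^2$ if and only if $F=F_m+df$, with $m$ an admissible measure and $f$ a smooth function. The measure is unique, and the geodesics are circles of equal length. With points in place of hyperplanes, the same formula gives all Finsler metrics on $S^k$, $k\ge2$, whose geodesics are circles.}
\medskip

Finsler metrics are smooth and strongly convex here, but they are not assumed to be reversible. We do not treat the problem on proper open subsets of $P$, although the proof that geodesics are circles is local.

In the Riemannian cases that have been studied, circular geodesics are very restrictive. Khovanskii \cite{Kh} showed that they force constant curvature on surfaces, and Timorin \cite{Ti} that they force constant holomorphic curvature for K\"ahler metrics in $\C^2$. The Finsler solutions depend instead on an arbitrary function on $P$.

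That function is the logarithmic potential of $m$, and the main task is to recover it from the metric. A projective line is a sphere, and so is the real part of a complex quadric. Each geodesic bounds half of a conic in this quadric. We show that these discs foliate the complement of the sphere, and that the symplectic form of the space of geodesics becomes a closed positive $(1,1)$-current. The boundary value of its potential is the function we want, on one line. The use of such discs is inspired by adapted complex structures \cite{LS} and by LeBrun and Mason \cite{LM}. The recovery of a Finsler metric as the normal derivative of an extremal plurisubharmonic function is familiar from the work of Baran \cite{Ba}. To fit the different lines together we use the Holmes--Thompson volume, through a rigidity argument of \'Alvarez Paiva \cite{Al}.

Section 2 introduces potentials and the measures they induce on circles. Section 3 shows that \eqref{main} gives solutions. Section 4 studies Jacobi fields and proves that the geodesics of any solution are circles. Section 5 constructs the potential on a line. The last section contains the proof of the theorem, followed by a discussion of $\C P^n$ and the Cayley plane.

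\section{Circles and potentials}
\subsection{Projective spaces}
From now on $P$ is either $\K P^n$ with $n\geq2$ (and $n=2$ if $\K=\Oc$), or a sphere $S^k$ with $k\ge2$. For the sphere we put $n=1$; its only line is $P$ and its hyperplanes are its points. In all cases $P$ has dimension $N=nk$. We recall some standard facts; see \cite[Ch.~3]{Bs} and, for the octonions, \cite[Ch.~1]{Sa}.

Give $P$ its symmetric metric of diameter $\pi/2$, and put $\rho=\sin\dist$. Each hyperplane is the set of points at distance $\pi/2$ from a point, its pole. Each vector $v\neq0$ is tangent to a unique line $L_v$, which depends smoothly on $v$. A line $L$ is a round $k$-sphere, on which $\rho$ is the chordal distance. A \emph{circle} is a round circle in a line. A hyperplane $\xi$ not containing $L$ meets it in one point, and $\rho(\cdot,\xi)$ is proportional on $L$ to $\rho(\cdot,\xi\cap L)$. The map $\xi\mapsto\xi\cap L$ sends the invariant measure to a multiple of the volume of $L$.

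The complement of a hyperplane is an \emph{affine chart} $\K^n$ (or $\R^k$ for the sphere), centred at the pole. Lines and hyperplanes are real affine subspaces in it, and translations extend to collineations. With $\langle x\rangle=(1+|x|^2)^{1/2}$, there are positive constants $C_L$, $C_\xi$ such that
\begin{equation}\label{chart}
\rho(x,y)=C_L\frac{|x-y|}{\langle x\rangle\langle y\rangle}\quad(x,y\in L),\qquad
\rho(x,\xi)=C_\xi\frac{\min_{y\in\xi}|x-y|}{\langle x\rangle}.
\end{equation}
In particular the chart is a M\"obius chart on each line that meets it. If $n\ge2$, we can choose the chart so that a given line is $\K\times\{0\}$, with a given point of it at infinity. The nearby lines are then the graphs
\begin{equation}\label{graph}
\{(z,az+b):z\in\K\},\qquad a,b\in\K^{n-1}.
\end{equation}
Since $|az|=|a||z|$, the map $z\mapsto(z,az+b)$ is a similarity.

Finally, let $x\in L$. The affine chart centred at $x$ gives a coordinate $z\in T_xL=\R^k$ on $L$. We call $y=z/|z|^2$ the \emph{inverted chart} at $x$. In it, the circles tangent to $v\in T_xL$ are the parallel lines $\tau+\R v$, $\tau\in v^\perp$.

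\subsection{The potential of a measure}
A \emph{measure} $m$ will always be a smooth signed measure on the space of hyperplanes. We write $M$ for its total mass.
\begin{definition}
The \emph{potential} of $m$ is the function $u_m(x)=\int\log\rho(x,\xi)\,dm(\xi)$.
\end{definition}
\begin{lemma}\label{radon}
The map $m\mapsto(M,u_m)$ is a topological isomorphism from the space of measures onto $\R\times C^\infty(P)/\R$.
\end{lemma}
\begin{proof}
Identify hyperplanes with their poles. The transform is the convolution with the zonal function $\frac12\log t$, where $t=\cos^2\dist$. It therefore acts by a scalar $\lambda_j$ on the $j$-th eigenspace of the Laplacian. Put $a=k/2$ and $b=N/2$. The distribution of $t$ has density proportional to $w(t)=t^{a-1}(1-t)^{b-1}$, and the spherical functions are the Jacobi polynomials $R_j$ for this weight, with $R_j(1)=1$ (see \cite{He}). By Rodrigues' formula,
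$$
R_jw=\frac{(-1)^j}{(b)_j}\frac{d^j}{dt^j}\bigl(t^{a+j-1}(1-t)^{b+j-1}\bigr),\qquad (b)_j=b(b+1)\cdots(b+j-1).
$$
For $j\ge1$, integrating by parts $j$ times gives
$$
\lambda_j=\frac{\int_0^1\frac12(\log t)R_jw\,dt}{\int_0^1w\,dt}=\frac{(-1)^{j-1}(j-1)!}{2\,(a+b)_j}.
$$
These numbers are nonzero and of order $j^{-a-b}$. The transform is thus an automorphism of the space of smooth functions with zero mean.
\end{proof}

\subsection{The angular measure of a circle}
On $2\pi$-periodic functions, let $|D|$ multiply $e^{ij\theta}$ by $|j|$, and let the Hilbert transform $\Hi$ multiply it by $-i\operatorname{sign}j$. Thus $|D|g=\Hi g'$.
\begin{definition}
Let $M\in\R$ and let $u$ be a smooth function on a line $L$. The \emph{angular measure} of a circle $c\subset L$, parametrized by its angle $\theta$, is
$$
\sigma_c=\Bigl(\frac M2-|D|(u\circ c)\Bigr)|d\theta|.
$$
For a measure $m$ we take its mass and its potential.
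\end{definition}
The value $\sigma_c(v)$ on a nonzero vector tangent to $c$ is a smooth function of $(c,v)$.
\begin{lemma}\label{angle}
\begin{enumerate}
\item If $c$ is bounded in an affine chart and $\theta$ is its Euclidean angle, then $\sigma_c=(M/2-|D|(U\circ c))|d\theta|$, where $U=u+M\log\langle x\rangle$.
\item If $u=u_m$ and $c$ is a straight line in the chart $P\setminus\eta$, then
$\sigma_c(v)=\int\vartheta^\eta_\xi(v)\,dm(\xi)$.
\item Let $u=u_m$ and $v\in T_xL$, and let $\kappa$ be the image of $m$ under $\xi\mapsto\xi\cap L$, in the inverted chart at $x$. For the circle $c=\tau+\R v$,
\begin{equation}\label{median}
\sigma_c(v)=\int_{\R^k}|v\wedge(y-\tau)|\,d\kappa(y).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By the Fourier series of $\log|e^{i\theta}-1|$, the measure $\sigma_c$ is the only one on $c$ with mass $\pi M$ such that
$\frac1\pi\int_c\log\rho(\cdot,y)\,\sigma_c(dy)-u$ is constant on $c$.
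By \eqref{chart}, the same characterization holds with the Euclidean distance and the function $U$. This proves (1).

For almost every $\xi$, the intersection $\xi\cap L$ is a point $p\notin c$. Take any M\"obius chart of $L$ in which $c$ is a straight line, with arclength $t$. The angle under which $c$ is seen from $p$ has element $h\,dt/((t-t_0)^2+h^2)$, for some $t_0$ and $h>0$. By Poisson's formula its logarithmic potential is $\pi\log|t-t_0-ih|=\pi\log|c(t)-p|$. It is therefore the angular measure for $M=1$ and $u=\log\rho(\cdot,\xi)$, whichever chart is used.

In the chart $P\setminus\eta$ the orthogonal projection along $\xi$ is a similarity on $L$, by \eqref{chart}, so this element of angle is $\vartheta^\eta_\xi$. The chart $(y-\tau)/|y-\tau|^2$ agrees with $z$ to first order at $x$, and in it the element of angle takes the value $|v\wedge(y(p)-\tau)|$ on $v$. Integrating over $\xi$ gives (2) and (3) as identities of measures on $c$. They hold at every point because the integrals are continuous along $c$: the integrands are $O(1/\rho(x,p))$, the image of $m$ has bounded density on $L$, and $k\ge2$.
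\end{proof}

\section{The metric of a measure}
\subsection{Admissible measures}
\begin{definition}
For a measure $m$ of positive mass, let $F_m(v)$ be the minimum of $\sigma_c(v)$ over the circles tangent to $v$. We say that $m$ is \emph{admissible} if, for every $v\ne0$, this minimum is nondegenerate and attained at a single circle $c(v)$, and if $F_m$ is a Finsler metric.
\end{definition}
By Lemma \ref{angle} this agrees with \eqref{main}. Clearly $F_m$ is reversible. By \eqref{median}, the difference $\sigma_c(v)-M|v||\tau|$ is bounded by $|v|\int|y|\,d|\kappa|$, so the minimum exists and is attained in a fixed bounded set of $\tau$. When it is unique and nondegenerate, $c(v)$ and $F_m(v)$ are therefore smooth in $v\ne0$. It also follows that the admissible measures form an open cone in the $C^\infty$ topology.

We write $F^\eta(v)=\int\vartheta^\eta_\xi(v)\,dm(\xi)$. This Lagrangian on $P\setminus\eta$ is smooth in $\eta$ and $v\ne0$, and $F_m\le F^\eta$.

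\begin{proposition}\label{converse}
If $m$ is admissible, the geodesics of $F_m$ are the circles $c(v)$, and their arclength is their angular measure. In particular, the lines are totally geodesic.
\end{proposition}
\begin{proof}
The gradient of \eqref{median} with respect to $\tau$ is $-|v|\int\nu(y)\,d\kappa(y)$, where $\nu(y)\in v^\perp$ is the unit vector pointing from $c$ to $y$. The vector $\nu(y)$ labels the round 2-disc bounded by $c$ that contains $y$, and the angles between these discs are M\"obius invariants. Hence the condition $\int\nu\,d\kappa=0$ does not depend on which point of $c$ is sent to infinity. A circle that is critical for one of its tangent vectors is critical for all of them.

Let $c=c(v)$. The set of points of $c$ at which $c$ is the minimizing circle is closed. It is also open, because $c$ is critical everywhere and the minimum is nondegenerate. So $F_m=\sigma_c$ along the whole of $c$.

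Straight lines are extremals of $F^\eta$. Indeed, if $m\ge0$, the $F^\eta$-length of a curve is the integral over $\xi$ of the total angle that it sweeps around $\xi$, and a segment minimizes this angle for almost every $\xi$. The general case follows by linearity in $m$.

Now take $\eta$ through a point of $c$ and not containing the line of $c$. Then $c$ is straight in $P\setminus\eta$, and the nonnegative function $F^\eta-F_m$ vanishes on its tangent vectors. The two Lagrangians have the same first derivatives there, so $c$ satisfies the Euler--Lagrange equation of $F_m$.
\end{proof}

\subsection{Positive measures}
\begin{proposition}\label{positive}
Every measure with positive density is admissible.
\end{proposition}
\begin{proof}
Fix $x\in L$. The density of $\kappa$ is locally bounded from below. Consider the convex function
$$
G(v,B)=\int|v\wedge y-B|\,d\kappa(y),\qquad v\in\R^k,\ B\in\Lambda^2\R^k.
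$$
Projecting $B$ orthogonally onto $v\wedge\R^k$ does not increase the integrand, so $F_m(v)=\min_BG(v,B)>0$. We claim that, for $v\neq0$ and small $\varepsilon>0$,
\begin{equation}\label{second}
G(v+\varepsilon w,B+\varepsilon B')+G(v-\varepsilon w,B-\varepsilon B')-2G(v,B)\ge C\varepsilon^2,
\end{equation}
with a locally uniform $C>0$, in two cases: when $v\wedge w\ne0$, and when $w=0$ and $B'=v\wedge\tau'\ne0$.

The Euclidean norm is a multiple of the average of $|\langle\cdot,e\rangle|$ over unit bivectors $e$. Put $a=\langle v\wedge y-B,e\rangle$ and $b=\langle w\wedge y-B',e\rangle$. Then
$$
|a+\varepsilon b|+|a-\varepsilon b|-2|a|=2(\varepsilon|b|-|a|)_+.
$$
Take $e$ near the direction of $v\wedge w$ in the first case, and of $B'$ in the second. Then $a$ is a nonconstant affine function of $y$, and $b$ does not vanish identically on $\{a=0\}$. The right-hand side is thus of order $\varepsilon$ on a set of measure of order $\varepsilon$, which proves \eqref{second}.

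The second case shows that the minimum of the convex function \eqref{median} is nondegenerate, and hence unique. So the minimizer $B(v)$ is smooth. Write $B(v\pm\varepsilon w)=B\pm\varepsilon B'$. The first case then shows that $D^2F_m(v)(w,w)>0$ for $w\in T_xL$ not parallel to $v$.

Now let $w\in T_xP$ be not tangent to $L=L_v$. Choose a point $p(\varepsilon)\ne x$ on $c(v+\varepsilon w)$, smoothly in $\varepsilon$. The line $L_{v+\varepsilon w}$ moves with nonzero speed, so $p'(0)$ is not tangent to $L$. The line through $p(\varepsilon)$ and $p(-\varepsilon)$ therefore converges to a line that misses $x$. Choose hyperplanes $\eta_\varepsilon$ through these two points, converging to a hyperplane $\eta$ that misses $x$. We have $F_m=F^{\eta_\varepsilon}$ at $v\pm\varepsilon w$ and $F_m\le F^{\eta_\varepsilon}$ at $v$. Hence
$$
D^2F_m(v)(w,w)\ge D^2F^\eta(v)(w,w).
$$
Translate the chart $P\setminus\eta$ so that $x$ is its origin. Then $m$ dominates a positive measure invariant under the isotropy group of the origin, which is transitive on directions. Each $\vartheta^\eta_\xi$ is a seminorm on $T_xP$. So $F^\eta$ is, on $T_xP$, a positive multiple of the Euclidean norm plus a convex function, and the right-hand side is positive.
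\end{proof}

\section{Jacobi fields}
Let $\gamma$ be a geodesic of a Finsler metric $F$, and let $\alpha=F_v\,dx$ be the Hilbert form. We regard Jacobi fields as sections of the normal bundle of $\gamma$. They form a vector space $\J$, on which $d\alpha$ induces a symplectic form $\Omega$. The subspaces $\J_t=\{J:J(t)=0\}$ are Lagrangian. Recall that the velocity of a curve of Lagrangian subspaces is the quadratic form $J_t\mapsto\Omega(J_t,\partial_tJ_t)$, where $J_t\in\J_t$ is any smooth family. Strong convexity of $F$ implies that this form is definite, with a sign that does not depend on $t$.

\subsection{Geodesics are circles}
\begin{proposition}\label{circles}
If $n\ge2$ and the lines are totally geodesic for $F$, then every geodesic is a circle.
\end{proposition}
\begin{proof}
Choose a chart in which $\gamma(t)=(z(t),0)$ lies in $L=\K\times\{0\}$, with $z(0)=0$. Every nearby geodesic lies in a line \eqref{graph}, and every such line contains nearby geodesics. The $\K^{n-1}$-components of the Jacobi fields are therefore exactly the functions $az(t)+b$.

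Let $\J^L\subset\J$ be the symplectic subspace of Jacobi fields of $L$, and let $W$ be its symplectic complement. By counting dimensions, $J\mapsto(a,b)$ has kernel $\J^L$ and identifies $W$ with $\K^{n-1}\times\K^{n-1}$.

If $J\in\J_t$, its component in $\J^L$ is $\Omega$-orthogonal to the Lagrangian subspace $\J^L_t$ of $\J^L$, and so belongs to it. Hence $\J_t=\J_t^L\oplus W_t$, where $W_t$ is a curve of Lagrangian subspaces of $W$ with definite velocity. By dimension,
$$
W_t=\{(a,b):az(t)+b=0\}.
$$
Since $W_0=\{b=0\}$ is Lagrangian, there are real bilinear forms $g$ and $\beta$, with $g$ nondegenerate, such that
$$
\Omega\bigl((a,b),(a',b')\bigr)=g(a,b')-g(a',b)+\beta(b,b').
$$
For small $t>0$ put $w(t)=z(t)^{-1}$, so that $W_t=\{(-bw(t),b)\}$. The Lagrangian condition is
$g(bw,b')-g(b'w,b)=\beta(b,b')$. Differentiating it shows that
$$
g_t(b,b')=g(b\dot w(t),b')
$$
is symmetric. This form is the velocity of $W_t$, so it is definite.

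Given $t_1$ and $t_2$, the form $g_{t_2}-\lambda g_{t_1}$ is thus degenerate for some real $\lambda$. This means that $b(\dot w(t_2)-\lambda\dot w(t_1))=0$ for some $b\ne0$. As $\K$ is a division algebra, $\dot w(t_2)=\lambda\dot w(t_1)$. So $w$ moves on a straight line and $z$ on a circle. This applies to every short arc of $\gamma$, so $\gamma$ stays on one circle. Having constant speed, it goes all the way round.
\end{proof}

Whenever the geodesics are circles, they depend smoothly on their initial vectors, and the first variation formula shows that they all have the same length. We denote it by $\pi M$. The geodesic flow is then a free circle action, and the oriented geodesics form a closed symplectic manifold $(\G,\Omega)$ with $T_\gamma\G=\J$.

\subsection{Jacobi fields at complex times}
Let $F$ be a Finsler metric on $S^k$ whose geodesics are circles. Send a point $x$ of a geodesic $\gamma$ to infinity, so that $\gamma$ becomes the first axis of $\R^k$, with coordinate $t$. Variations of circles are induced by conformal vector fields. The Jacobi fields are therefore polynomials in $t$ of degree at most $2$, with values in $\R^{k-1}$.

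\begin{proposition}\label{kahler}
For every non-real $t$, the map $J\mapsto J(t)$ is a real isomorphism from $\J$ onto $\C^{k-1}$. It carries $\Omega$ to a definite form of type $(1,1)$.
\end{proposition}
\begin{proof}
The space $\J_\infty$ of fields vanishing at $x$ consists of those of degree at most $1$, and the coefficient of $t$ represents the derivative at $x$. Hence
$$
\J_\infty=\{(t-T)w:w\in\R^{k-1}\}
$$
for a real matrix $T$. The Morse index $\lambda$ of the loop $\gamma$ based at $x$ is the sum of the dimensions of the real eigenspaces of $T$.

We first show that $\lambda=k-1$. This is clear for $k=2$. For $k\ge3$ we use the argument of Bott and Samelson (see \cite[Ch.~7]{Bs} and, for Finsler metrics, \cite{FLS}). The critical points of the energy on the loops based at $x$ are the constant loop and, for each $j\ge1$, the $(k-1)$-sphere of $j$-fold geodesics. This sphere is a nondegenerate critical manifold of index $j\lambda+(j-1)(k-1)$. The loop space therefore has the homotopy type of a complex made of a base point, one cell of dimension $\lambda$, and cells of dimension at least $\lambda+2$. Its reduced homology in degree $\lambda$ is not zero. As it is $(k-2)$-connected, $\lambda\ge k-1$. So $T$ is diagonalizable over $\R$.

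Extend $w$ to linear coordinates $(w,y)$ on $\J$ with $\J_\infty=\{y=0\}$ and $\Omega=\sum dw_i\wedge dy_i$. Then
$$
J(t)=(t-T)w+E(t)y=(t-T)\bigl(w+R(t)y\bigr),\qquad R=(t-T)^{-1}E,
$$
where $E$ is a quadratic polynomial with invertible leading coefficient $E_2$. The poles $t_j$ of $R$ are real and simple, so
$$
R(t)=E_2t+R_0+\sum_j\frac{R_j}{t_j-t}.
$$
For real $t\ne t_j$ we have $\J_t=\{w=-R(t)y\}$. Thus $R(t)$ is symmetric and $R'(t)$ is definite of a fixed sign. Letting $t$ tend to $t_j$ and to infinity, we see that the residue matrices $R_j$ and the matrix $E_2$ are semidefinite of that sign. Hence, for non-real $t$,
$$
\im R(t)=(\im t)\Bigl(E_2+\sum_j\frac{R_j}{|t_j-t|^2}\Bigr)
$$
is definite. It follows that $\zeta=w+R(t)y$ is a real isomorphism onto $\C^{k-1}$. Since $\re R$ is symmetric,
$$
\Omega=\sum_{i,l}\bigl((\im R)^{-1}\bigr)_{il}\,d\re\zeta_i\wedge d\im\zeta_l ,
$$
which is a definite $(1,1)$-form. Finally $J(t)=(t-T)\zeta$, and $t-T$ is invertible.
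\end{proof}

\section{Holomorphic discs}
In this section $S\subset\R^{k+1}$ is the unit sphere, $k\ge2$, and $F$ is a Finsler metric on $S$ whose geodesics are circles of length $\pi M$. The sphere is the real part of the quadric
$$
Q=\{[z_0:z]\in\C P^{k+1}:z\cdot z=z_0^2\}.
$$
We identify the affine part $z_0=1$ with $TS$ by $X+iY\mapsto(X/|X|,Y)$, and put $\delta=|Y|$.

An oriented circle $c(\theta)=a+r(e_1\cos\theta+e_2\sin\theta)$ extends to complex arguments $\theta+is$. With $\zeta=e^{i(\theta+is)}$ as coordinate, this gives an embedded holomorphic disc $D_c=\{|\zeta|<1\}$ in $Q\setminus S$, with boundary $c$. In the coordinates of $TS$,
\begin{equation}\label{expand}
c(is)=\bigl(c(0)+O(s^2),\ c'(0)\sinh s\bigr).
\end{equation}
Our convention is $d^cg=g_\theta\,ds-g_s\,d\theta$.

\subsection{The foliation}
\begin{lemma}\label{foliation}
The discs $D_\gamma$, $\gamma\in\G$, are the fibres of a smooth submersion $\Gamma\colon Q\setminus S\to\G$. The closed form $\omega=-\Gamma^*\Omega$ is a semidefinite $(1,1)$-form, and its kernel is the tangent space of the fibres. Near $S$ we have $\omega=-d\tilde\alpha$, where
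$$
\tilde\alpha=O(1),\qquad\omega=O(1/\delta),\qquad\tilde\alpha|_{D_\gamma}=F(\gamma'(\theta))\,d\theta .
$$
\end{lemma}
\begin{proof}
Consider the projection of $\{(\gamma,p):p\in D_\gamma\}$ to $Q\setminus S$. It is proper because $\G$ is compact. Stereographic projection from a point of $\gamma$ extends to a holomorphic chart $\C^k$ of $Q$, in which $D_\gamma$ is a half-plane in the first axis. A variation $J$ of $\gamma$ displaces the point $t$ of this half-plane by $J(t)$ in the normal direction. By Proposition \ref{kahler}, the projection is a local diffeomorphism. It is therefore a covering of the connected manifold $Q\setminus S$.

For a unit vector $v$, let $\gamma_v$ be the geodesic with initial direction $v$, parametrized by its angle. In the polar coordinates $(X/|X|,Y/|Y|,\delta)$, the map $(v,s)\mapsto\gamma_v(is)$ is smooth up to $s=0$. It is the identity for $s=0$, and $\partial\delta/\partial s>0$. It is thus a diffeomorphism for small $s$. Points close to $S$ have no preimages outside this collar, so the covering has one sheet. This defines $\Gamma$, and Proposition \ref{kahler} gives the type and the kernel of $\omega$. Its sign is constant by connectedness.

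Let $\tilde\alpha$ be the pull-back of the Hilbert form by $\gamma_v(is)\mapsto v$. A smooth function of the polar coordinates has differential $O(1/\delta)$. The base point of $v$ is $X/|X|$ plus $\delta$ times such a function, so its differential is bounded. The estimates follow from $\alpha=F_v\,dx$ and $d\alpha=dF_v\wedge dx$.
\end{proof}

\subsection{The potential}
Let $\omega_0$ be the K\"ahler form on $Q$ whose potential on the affine part is $\psi_0=\frac14\log\frac{1+|z|^2}2$. Note that $\psi_0$ vanishes on $S$.

\begin{lemma}\label{potential}
There are $\mu\in\R$ and a continuous function $V$ on $Q$, smooth off $S$, such that $\omega=\mu\omega_0+dd^cV$. Put $\psi=V+\mu\psi_0$. Near $S$ there is a continuous function $\varphi$, smooth off $S$, such that
$$
d^c\psi+\tilde\alpha=d\varphi\quad\text{off }S.
$$
\end{lemma}
\begin{proof}
The codimension of $S$ is $k\ge2$. Hence $\omega$ is integrable, and the area of $\{\delta=\varepsilon\}$ tends to $0$ with $\varepsilon$. As $\tilde\alpha$ is bounded, Stokes' formula shows that $\omega=-d\tilde\alpha$ holds across $S$ in the sense of currents. So $\omega$ is a closed real $(1,1)$-current on $Q$, exact near $S$.

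Its class is a multiple of $[\omega_0]$. For $k\ge3$ this is because $H^2(Q;\R)=\R$. For $k=2$ the group is $\R^2$, and $S$ is not null-homologous since its self-intersection is nonzero; the classes that vanish on $S$ thus form the line spanned by $[\omega_0]$. The $\partial\bar\partial$-lemma now gives $\mu$ and a real distribution $V$.

The Laplacian of $V$ is smooth off $S$ and is $O(1/\delta)$. The integral of $1/\delta$ over a ball of radius $r$ centred at $p$ is $O(r^{2k}/\max(r,\delta(p)))$, and the gradient of the Green function of $Q$ is $O(r^{1-2k})$ at distance $r$. Summing over dyadic $r$ gives $dV=O(|\log\delta|)$ near $S$.

The form $d^c\psi+\tilde\alpha$ is closed on a deleted neighbourhood of $S$. This neighbourhood retracts onto the unit tangent bundle, whose first Betti number is zero. So the form is a differential $d\varphi$, and $d\varphi=O(|\log\delta|)$. Both $V$ and $\varphi$ converge uniformly along the rays normal to $S$. Their oscillation on the normal spheres of radius $\delta$, which are connected, tends to $0$. They therefore extend continuously to $S$.
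\end{proof}

\begin{proposition}\label{sphere}
The geodesics of $F$ remain geodesics when reversed. Put $F_0(v)=\frac12(F(v)+F(-v))$. There is a smooth function $u$ on $S$ such that the angular measures defined by $M$ and $u$ satisfy
$$
\sigma_c(v)\ge F_0(v)
$$
for every circle $c$ tangent to $v\ne0$. Equality holds if and only if $c$ is a geodesic, and this minimum is nondegenerate.
\end{proposition}
\begin{proof}
Put $u=V|_S$. For any oriented circle $c$, the function
$$
h_c=\psi(c(\theta+is))-\mu s/2
$$
extends smoothly across $\zeta=0$. It is continuous on the closed disc, has boundary values $u\circ c$, and satisfies $dd^ch_c=\omega|_{D_c}$.

If $c$ is a geodesic, $h_c$ is harmonic, so $\partial_sh_c=-|D|h_c$. Evaluate the identity of Lemma \ref{potential} on $\partial_\theta$ and let $s\to0$. This gives, in the sense of distributions,
\begin{equation}\label{boundary}
\frac\mu2-|D|(u\circ c)=F(c')-(\varphi\circ c)'.
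\end{equation}
Integrating in $\theta$, we find $\mu=M>0$. Hence $\int_Q\omega\wedge\omega_0^{k-1}>0$, and the semidefinite form $\omega$ is nonnegative. So every $h_c$ is subharmonic. Moreover, if $\omega$ vanishes on an open part of $D_c$, that part is tangent to the fibres of $\Gamma$, and $c$ is a geodesic.

Complex conjugation exchanges $D_c$ with the disc of the reversed circle. For a geodesic $c$, compare the harmonic function on the first disc with the subharmonic function on the second. They have the same boundary values, so $V(\bar p)\le V(p)$ for $p\in D_c$. These discs cover $Q\setminus S$, and therefore $V(\bar p)=V(p)$ everywhere. The function on the second disc is thus harmonic too, and the reversed circle is a geodesic. Averaging \eqref{boundary} over the two orientations gives
\begin{equation}\label{equality}
\frac M2-|D|(u\circ c)=F_0(c'),\qquad\text{and so}\qquad(u\circ c)'=\Hi\bigl(F_0(c')\bigr).
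\end{equation}
The last expression is smooth in $\theta$ and in the geodesic. Integrating it along the geodesics issuing from a point shows that $u$ is smooth on a deleted ball about that point, of a fixed radius. Hence $u$ is smooth on $S$.

By \eqref{expand} and \eqref{equality}, applied to the geodesic discs,
$$
\psi(x,Y)=u(x)+F_0(x,Y)+O(|Y|^2).
$$
Now let $c$ be any circle, let $v=c'(0)$, and let $H_c$ be the harmonic extension of $u\circ c$. Using \eqref{expand} again, we obtain
$$
(H_c-h_c)|_{\zeta=e^{-s}}=s\bigl(\sigma_c(v)-F_0(v)\bigr)+O(s^2).
$$
The function $H_c-h_c$ is the Green potential of $\omega|_{D_c}$. For small $s$, the Green function between $e^{-s}$ and a point of $\{|\zeta|\le1/2\}$ is at least $Cs$, with $C>0$ an absolute constant. Hence
\begin{equation}\label{riesz}
\sigma_c(v)-F_0(v)\ge C\int_{D_c\cap\{|\zeta|\le1/2\}}\omega .
\end{equation}
This proves the inequality and its case of equality.

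It remains to prove nondegeneracy. Let $\gamma$ be the geodesic tangent to $v$. In the inverted chart, let $c_\varepsilon$ be its translate by $\varepsilon\tau$, where $0\ne\tau\in v^\perp$. Let $g_\varepsilon$ be the restriction of $\Gamma$ to $D_{c_\varepsilon}\cap\{|\zeta|\le1/2\}$. Since $\omega$ is positive transversally to the fibres and the disc is holomorphic, the integral in \eqref{riesz} is at least a constant times $\int|dg_\varepsilon|^2$.

In a chart of $\G$ we have $g_\varepsilon=\gamma+\varepsilon\dot g+O(\varepsilon^2)$. Here $\dot g(\zeta)\in\J$ is the Jacobi field that takes the value $\tau$ at the complex time corresponding to $\zeta$. If $\dot g$ were constant, the constant polynomial $\tau$ would be a Jacobi field. That is impossible, because it vanishes to second order at the base point of $v$. So $\int|dg_\varepsilon|^2\ge C'\varepsilon^2$ with $C'>0$.
\end{proof}

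\section{Metrics with totally geodesic lines}
Proposition \ref{sphere} gives a potential on each line. We must show that, up to constants, these are the restrictions of a single function. We use the following form of a theorem of \'Alvarez Paiva \cite[Theorem II]{Al}, and include the short argument.

\begin{lemma}[\'Alvarez Paiva]\label{rigid}
Let $F$ be a reversible Finsler metric on $P$ with closed geodesics. Let $A$ be an odd function on $TP$, homogeneous of degree one and smooth off the zero section. Suppose that every geodesic of $F$ is an extremal of $A$ and that the integral of $A$ over it is zero. Then $A$ is an exact 1-form.
\end{lemma}
\begin{proof}
For small $\varepsilon$, the Finsler metric $F_\varepsilon=F+\varepsilon A$ has the same geodesics as $F$. Let $\alpha_\varepsilon$ be its Hilbert form on the sphere bundle. By Stokes' formula,
$$
\frac d{d\varepsilon}\int\alpha_\varepsilon\wedge(d\alpha_\varepsilon)^{N-1}=N\int\frac A{F_\varepsilon}\,\alpha_\varepsilon\wedge(d\alpha_\varepsilon)^{N-1}.
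$$
This vanishes, since the Liouville measure is invariant and $A/F_\varepsilon$ has zero mean on each orbit. So $F_\varepsilon$ and $F$ have the same Holmes--Thompson volume.

If $K$ is the dual unit ball of $F_\varepsilon$ at a point, that of $F$ is $\frac12(K-K)$. By the Brunn--Minkowski inequality the latter has larger volume, unless $K$ is a translate of $-K$. Hence $A$ is linear at every point. The Euler--Lagrange equation of this 1-form says that $i_vdA=0$ for all $v$. So $A$ is closed, and $P$ is simply connected.
\end{proof}

\begin{proposition}\label{patch}
Let $n\ge2$, and let $F$ be a reversible Finsler metric on $P$ with totally geodesic lines. Let $u_L$ be the function given by Proposition \ref{sphere} on the line $L$. Then there is $u\in C^\infty(P)$ such that $u|_L-u_L$ is constant for every $L$.
\end{proposition}
\begin{proof}
Put $A(v)=du_{L_v}(v)$. By \eqref{equality}, we have $A(c')=\Hi(F(c'))$ along each geodesic, so $A$ is smooth off the zero section. It is odd, and its integral over each geodesic is zero. By Lemma \ref{rigid}, it is enough to show that each geodesic $c$ is an extremal of $A$.

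Choose a chart in which $c$ is a bounded circle in $L=\K\times\{0\}$, given by
$$
z(\theta)=z_0+e_1\cos\theta+e_2\sin\theta,\qquad e_1\perp e_2,\quad|e_1|=|e_2|.
$$
We may replace $A$ by $\hat A=A+M\,d\log\langle x\rangle$. The restriction of $\hat A$ to $L$ is exact, so its Euler--Lagrange equation holds in the directions tangent to $L$.

For the other directions, let $\nu(\theta)=(0,az(\theta)+b)$ and $c_\varepsilon=c+\varepsilon\nu$. By \eqref{graph}, this is a circle in a nearby line, parametrized by its Euclidean angle. Proposition \ref{sphere} and Lemma \ref{angle}(1) give
$$
F(c_\varepsilon')\le\frac M2-\Hi\bigl(\hat A(c_\varepsilon')\bigr),
$$
with equality for $\varepsilon=0$. The two sides therefore have the same derivative at $\varepsilon=0$. Since $c$ is a geodesic, the derivative of the left side is $(p\cdot\nu)'$, where $p=F_v(c')$. Since $\hat A(c'_\varepsilon)$ has zero mean, applying $\Hi$ gives
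\begin{equation}\label{variation}
\hat A_x\cdot\nu+\hat A_v\cdot\nu'=\bigl(\Hi(p\cdot\nu)\bigr)'.
\end{equation}

The real linear map $ae_1\mapsto ae_2$ of $\K^{n-1}$ is an isometry that sends each vector to an orthogonal one. It is thus a complex structure. For this structure, the fields $\nu$ are the functions $b'+e^{i\theta}a'$. On $\K^{n-1}$ write $p=\re\tilde p$, with $\tilde p(\theta)$ complex linear. Obtain $\tilde q$ from $\tilde p$ by multiplying the Fourier coefficients of index $j\ge0$ by $-i$, and the others by $i$. Comparing coefficients shows that
$$
\Hi(\tilde p\cdot b')-\tilde q\cdot b'\qquad\text{and}\qquad\Hi(e^{i\theta}\tilde p\cdot a')-e^{i\theta}\tilde q\cdot a'
$$
are constant. With $q=\re\tilde q$, the right side of \eqref{variation} is therefore $q'\cdot\nu+q\cdot\nu'$.

At a given $\theta$ the pair $(\nu,\nu')$ is arbitrary in $\K^{n-1}\times\K^{n-1}$. Hence $\hat A_v=q$ and $\hat A_x=q'$ on $\{0\}\times\K^{n-1}$. This is the rest of the Euler--Lagrange equation.
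\end{proof}

We can now prove the main result.
\begin{theorem}\label{thm}
Let $P$ be $S^k$ $(k\ge2)$, $\C P^n$, $\h P^n$ $(n\ge2)$ or $\Oc P^2$. For a Finsler metric $F$ on $P$, the following are equivalent:
\begin{enumerate}
\item the geodesics of $F$ are circles;
\item $F=F_m+df$, with $m$ an admissible measure and $f\in C^\infty(P)$.
\end{enumerate}
If $P$ is not a sphere, they are also equivalent to:
\begin{enumerate}
\item[(3)] the projective lines are totally geodesic.
\end{enumerate}
The measure $m$ is unique, and all geodesics have length $\pi M$, where $M$ is its mass.
\end{theorem}
\begin{proof}
Adding an exact form does not change the geodesics, so (2) implies (1) by Proposition \ref{converse}. Circles lie in lines, so (1) implies (3). Proposition \ref{circles} shows that (3) implies (1).

Assume (1), and let $\pi M$ be the length of the geodesics. By Proposition \ref{sphere}, applied to each line, they can be reversed. They are therefore geodesics of $F_0(v)=\frac12(F(v)+F(-v))$ and extremals of $F-F_0$. The two orientations of a geodesic have the same length, so Lemma \ref{rigid} gives $F-F_0=df$.

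Apply Propositions \ref{sphere} and \ref{patch} to $F_0$; on a sphere only the first is needed. They give $u\in C^\infty(P)$ such that, for every $v\neq0$, the function $c\mapsto\sigma_c(v)$ has a unique minimum, which is nondegenerate and equal to $F_0(v)$. By Lemma \ref{radon} there is a measure $m$ of mass $M$ whose potential is $u$ up to a constant. This measure is admissible and $F_m=F_0$.

Conversely, if $F=F_m+df$ with $m$ admissible, then $F_m=F_0$. By Proposition \ref{converse}, the angular measure of each geodesic is its $F_0$-arclength. This determines $M$ and the derivative of $u_m$ in every direction. By Lemma \ref{radon} it determines $m$.
\end{proof}

Together with Proposition \ref{positive}, this describes the set of solutions.
\begin{corollary}
Let $n\geq2$. The map $m\mapsto F_m$ is a bijection from an open cone of measures, containing all those with positive density, onto the set of reversible Finsler metrics on $\K P^n$ with totally geodesic lines.
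\end{corollary}

For each of these metrics all projective subspaces are totally geodesic. By Berck's theorem \cite{Be} they are critical points of the Holmes--Thompson volume. We end with two special cases.

\subsection{Metrics on $\C P^n$}
Represent a point by $z\in\C^{n+1}$, a tangent vector by $v\in\C^{n+1}$ and a hyperplane by a linear form $\xi$. Formula \eqref{median} gives
$$
F_m(v)=\min_{t\in\R}\int\Bigl|\im\frac{\xi(v)}{\xi(z)}-t\Bigr|\,dm(\xi).
$$
For a measure with positive density, this is the quotient by the Hopf action of the Busemann metric $\int|d\arg\xi|\,dm(\xi)$ on $S^{2n+1}$, as in \cite{AD}. Theorem \ref{thm} says that this construction becomes exhaustive once the Lagrangian upstairs is allowed to be non-convex.

The solutions can also be described by differential forms. The average $\int[\xi]\,dm(\xi)$ of the currents of integration is a multiple of the Fubini--Study form plus $\frac1{2\pi}dd^cu_m$. By Lemma \ref{radon}, every smooth closed real $(1,1)$-form arises in this way from exactly one measure. So the reversible solutions are parametrized by an open cone of closed $(1,1)$-forms. The condition $\int\nu\,d\kappa=0$ says that each geodesic cuts its complex line into two discs of equal area for this form.

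\subsection{Metrics on the Cayley plane}
Formula \eqref{main} needs no Hopf fibration. Every positive smooth density on the dual plane thus defines a reversible Finsler metric on $\Oc P^2$, and different densities define different metrics. For each member of this infinite-dimensional family, the geodesics are circles of equal length, and the octonionic lines form a $16$-parameter family of totally geodesic, hence minimal, $8$-spheres.

\end{document}
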